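\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=3cm]{geometry}

\newcommand{\IP}[2]{\left< #1 , #2 \right>}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Global existence outside a hypersphere]{A sharp global existence condition for mean curvature flow with free boundary outside a hypersphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the \emph{sphere problem} of G.~Wheeler and V.-M.~Wheeler, in which a hypersurface of $\R^{n+1}$ moves by mean curvature with one boundary free on the unit sphere and the other fixed on a horizontal $(n-1)$-sphere.
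Let $a$ be the maximal height of the initial hypersurface, and let $\Lambda$ be the supremum of the vertical components of the unit chords joining points equidistant from the origin.
We prove that if $\Lambda^2+a^2\le1$, then the flow exists for all time and converges exponentially to a piece of a catenoid or a plane.
No symmetry, curvature sign or graph condition is assumed.
The condition is sharp in every dimension, and it holds for $L$-Lipschitz graphs with $a^2(1+L^2)\le1$.
We also prove global existence for the reflectively symmetric graphs for which preservation of graphicality was known.
Finally we show that mean concavity cannot replace these hypotheses in any dimension $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are a basic source of global solutions to the mean curvature flow.
Ecker--Huisken \cite{EH} treated entire graphs, and Huisken \cite{H} treated graphs with boundary on a vertical cylinder.
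Lambert \cite{La} and Lira--Wanderley \cite{LW} worked with other Killing fields tangent to the support hypersurface.
The smooth theory for general supports is due to Stahl \cite{St}.
Weak solutions have been developed by Edelen \cite{E}, Edelen--Haslhofer--Ivaki--Zhu \cite{EHIZ} and Bao--Haslhofer \cite{BH}.

G.~Wheeler and V.-M.~Wheeler \cite{WW} considered the flow outside a sphere, where translations are no longer symmetries; see also \cite{V,W}.
Their theorems concern rotationally symmetric graphs, reflectively symmetric graphs and mean concave graphs of dimension two.
In the second class they obtain preservation of graphicality and leave global existence open.
Andrews and V.-M.~Wheeler have announced that without symmetry the graph property can be lost, even for a spherical support; we know their preprint only through the account in \cite{WW2}.
In this paper we find a condition for global existence that involves neither symmetry nor curvature, and show that it is optimal.

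Let $n\ge2$, let $\Sigma$ be the unit sphere of $\R^{n+1}$, and write $x=(x',z)$ and $e=e_{n+1}$.
We call a compact connected smooth embedded hypersurface $M_0=F_0(M^n)\subset\{|x|\ge1\}$ \emph{admissible} if its boundary consists of
\[
\partial_NM_0=M_0\cap\Sigma\neq\emptyset\qquad\text{and}\qquad\partial_DM_0=\{|x'|=R,\ z=h\},\quad R>1,
\]
if it meets $\Sigma$ orthogonally, and if $H=0$ on $\partial_DM_0$.
The sphere problem is
\begin{equation}\label{flow}
\begin{aligned}
&\partial_tF=-H\nu,\quad F(\cdot,0)=F_0&&\text{on }M^n,\\
&F\in\Sigma,\quad\IP{\nu}{F}=0&&\text{on }\partial_NM^n,\\
&F=F_0&&\text{on }\partial_DM^n.
\end{aligned}
\end{equation}
There is a unique maximal solution $M_t=F(M^n,t)$, $t\in[0,T)$; see \cite{St,V,WW}.
It is smooth for $t>0$, and as a graph over $M_0$ it is of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$.
The short time estimates are uniform over compact smooth families of initial data.
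Nothing in \eqref{flow} forbids interior points from crossing $\Sigma$, so $T<\infty$ always means a breakdown of smoothness.

Set
\[
a(M)=\max_M|z|,\qquad
\Lambda(M)=\sup\left\{\frac{\IP{x-y}{e}}{|x-y|}\ :\ x,y\in M,\ x\ne y,\ |x|=|y|\right\}.
\]
We shall see that if $|h|\le1$, then exactly one rotationally symmetric minimal graph $\mathcal C$ meets $\Sigma$ orthogonally and has outer boundary $\partial_DM_0$.
It is a piece of a catenoid if $h\ne0$ and a flat annulus if $h=0$.
Our main result is the following.

\begin{thm}[Global existence]\label{main}
Let $M_0$ be admissible and suppose that
\begin{equation}\label{cond}
\Lambda(M_0)^2+a(M_0)^2\le1.
\end{equation}
Then $T=\infty$, each $M_t$ is embedded and lies outside $\Sigma$ except along $\partial_NM_t$, and $M_t$ converges to $\mathcal C$ exponentially in every $C^k$ norm.
Moreover $\Lambda(M_t)$ is non-increasing.
\end{thm}

By a \emph{graph} we mean a graph in the direction $e$ with $\IP{\nu}{e}>0$.
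The graph of an $L$-Lipschitz function has $\Lambda^2\le L^2/(1+L^2)$, which gives the next statement.

\begin{cor}[Lipschitz graphs]\label{lip}
If the admissible hypersurface $M_0$ is the graph of an $L$-Lipschitz function $u_0$ with $(1+L^2)\sup u_0^2\le1$, then the conclusions of Theorem \ref{main} hold.
\end{cor}

One might hope that the bound $|z|<1$ alone suffices for graphs.
It does not, and neither of the inequalities above can be relaxed.

\begin{thm}[Sharpness]\label{sharp}
Let $0<a\le1$. In each of the following cases there is an admissible graph $M_0$ with $h=0$ and $0\le z<a$ for which $T<\infty$.
\begin{enumerate}
\item[(i)] $n\ge2$, $\lambda>0$ and $\lambda^2+a^2>1$; here $M_0$ is rotationally symmetric and $\Lambda(M_0)<\lambda$.
\item[(ii)] $n\ge2$, $L>1$ and $a^2(1+L^2)>1$; here $M_0$ is rotationally symmetric and $L$-Lipschitz.
\item[(iii)] $L>0$, $a^2(1+L^2)>1$ and $n\ge n_0(a,L)$; here $M_0$ is $L$-Lipschitz.
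\end{enumerate}
\end{thm}

Part (i) shows that the rotationally symmetric statement \cite[Corollary 2.1]{WW}, which assumes only $|z|\le1$, needs a further hypothesis.
It suffices that $|x|$ increase strictly along the profile curve, which is the case $\Lambda=0$ of Theorem \ref{main}.
(Numbering in \cite{WW} refers to the arXiv version.)

We next settle the question of global existence left open in \cite[Theorem 1.4]{WW}.
For a horizontal unit vector $w$ let
\[
K_w(x)=\IP{x}{w}e-zw,\qquad s_w=\IP{\nu}{K_w}.
\]
The sign conditions imposed in \cite{WW} are those in \eqref{killing} below, and we do not need $h=0$.

\begin{thm}[Global existence for reflectively symmetric data]\label{refl}
Let $M_0$ be admissible and symmetric across the hyperplanes $\{x_i=0\}$, $1\le i\le n$. Suppose that $a(M_0)\le1$ and
\begin{equation}\label{killing}
x_i\,s_{e_i}>0\quad\text{wherever }x_i\ne0,\qquad 1\le i\le n.
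\end{equation}
Then $T=\infty$, each $M_t$ is embedded and lies outside $\Sigma$ except along $\partial_NM_t$, and $M_t$ converges to $\mathcal C$ exponentially in every $C^k$ norm.
\end{thm}

Finally, \cite[Theorem 1.5]{WW} states global existence for mean concave graphs with $0<z<1$ when $n=2$.
This extends to no other dimension.

\begin{thm}[Singularities from mean concave data]\label{concave}
For every $n\ge3$ there is an admissible graph with $0<z<1$, and with $H<0$ away from $\partial_DM_0$, for which $T<\infty$.
\end{thm}

We do not determine the best height bound in Corollary \ref{lip} when $L\le1$ and $n$ is fixed, and we do not consider heights greater than one.

The proof of Theorem \ref{main} uses Aleksandrov reflection, whose application to gradient bounds for curvature flows is due to Chow--Gulliver \cite{CG}; see \cite{BI} for flows in the sphere.
We reflect only across hyperplanes through the origin, since these preserve $\Sigma$.
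Reflection gives no control of the radial slope, and for that we adapt Korevaar's cut-off argument \cite{K}.
The use of rotational Killing fields and catenoid barriers in this problem comes from \cite{WW}, where the former is credited to Andrews.

Section 2 contains the barriers and reduces convergence to a gradient bound.
Theorems \ref{main}, \ref{refl}, \ref{sharp} and \ref{concave} are proved in Sections 3, 4, 5 and 6 respectively.

\section{Catenoids and meridional graphs}

We write $\rho=|x'|$ and $x=r(\cos\phi\,\omega,\sin\phi)$, where $\omega\in\S^{n-1}$ and $\phi$ is the latitude.
A \emph{meridian} is a half-circle on which $r$ and $\omega$ are constant.
The field $\xi=\rho^2e-zx'=\sum_ix_iK_{e_i}$ points north along the meridians.
Put $R_*=\sqrt{R^2+h^2}$ and $\Omega=\{1\le|x|\le R_*\}$.
Let $T_0\in(0,T]$ be the largest time before which $M_t$ is embedded and meets the closed unit ball only in $\partial_NM_t$.

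Let $\L=\partial_t-\Delta_{M_t}$, let $x^\top$ be the tangential part of $x$, and let $\eta=x$ be the conormal of $\partial_NM_t$ pointing into $M_t$.
We use $D$ for ambient and $\nabla$ for tangential derivatives, and $\tr_T$ for the trace over the tangent space.
An ambient function $G(x,t)$ satisfies $\L G=\partial_tG-\tr_TD^2G$.
In particular $\L x=0$ and $\L|x|^2=-2n$.
The sine of the angle between $\nu$ and $DG$ is $|\nabla G|/|DG|$, so
\begin{equation}\label{trace}
\big|\tr_TD^2G-\tr_{DG^\perp}D^2G\big|\le C(n)\,|D^2G|\,|\nabla G|/|DG|.
\end{equation}
From \cite[Proposition 3.3 and the proof of Proposition 3.9]{WW} we take the identities
\begin{equation}\label{jacobi}
\L s_w=|A|^2s_w,\qquad\nabla_\eta s_w=s_w\ \text{ on }\partial_NM_t.
\end{equation}

\begin{lem}\label{mp}
Let $f$ be continuous on $M^n\times[0,t_1]$, $t_1<T$, smooth for $t>0$, and non-negative at $t=0$ and on $\partial_DM^n$. Suppose that wherever $f<0$ we have
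\[
\L f\ge-C(|f|+|\nabla f|),\qquad\text{and}\qquad\nabla_\eta f\le C|f|\ \text{ on }\partial_NM^n.
\]
Then $f\ge0$. The same holds on the part of the flow in a half-space, if $f\ge0$ on the bounding hyperplane.
\end{lem}
\begin{proof}
Consider a negative minimum of $\exp(k|x|^2-k't)f$. If $2k>C$ it is not on $\partial_NM^n$, and if $k'$ is then large it is not interior.
\end{proof}

Since $\nabla_\eta z=z$, the bounds $z\le b$ and $z\ge-b$ are each preserved when $b\ge0$.
Likewise $\max|x|$ does not increase.

For $|\alpha|<\pi/2$ put $c=\cos^{n-1}\alpha\,\sin\alpha$ and
\[
z_\alpha(\rho)=\sin\alpha+\int_{\cos\alpha}^{\rho}\frac{c\,d\sigma}{\sqrt{\sigma^{2n-2}-c^2}},\qquad\rho\ge\cos\alpha.
\]
The graphs $\mathcal C_\alpha$ of these functions are the rotationally symmetric minimal graphs meeting $\Sigma$ orthogonally.
Their stability is studied by Mazet--Mendes \cite{MM}. We need the following fact.

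\begin{lem}\label{fol}
On $\mathcal W=\{|x|\ge1,\ |z|\le1,\ \rho>0\}$ there is a smooth function $\Theta$ with level sets $\{\Theta=\alpha\}=\mathcal C_\alpha\cap\mathcal W$. It satisfies $\partial_\phi\Theta>0$, and $\partial_r\Theta=0$ on $\Sigma$. Moreover $|\phi|\le|\Theta|$ and $|\sin\Theta|\le|z|$, the last inequality being strict if $|x|>1$ and $z\ne0$.
\end{lem}
\begin{proof}
Let $\alpha>0$. The function $z_\alpha$ is increasing and concave, and its tangent line at $\rho=\cos\alpha$ passes through the origin.
This gives the stated inequalities, as well as $0\le z_\alpha-\rho z_\alpha'\le z_\alpha$.

The graph is a vertical translate of a piece of a fixed catenoid dilated by $c^{1/(n-1)}$.
Hence $\partial_\alpha z_\alpha$ is the sum of a constant and $\frac{\partial_\alpha c}{(n-1)c}(z_\alpha-\rho z'_\alpha)$.
Evaluating at $\rho=\cos\alpha$ shows that the constant is $1/\cos\alpha$. So wherever $z_\alpha\le1$,
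\[
\cos\alpha\;\partial_\alpha z_\alpha=1+\Big(\frac{\cos^2\alpha}{(n-1)\sin\alpha}-\sin\alpha\Big)(z_\alpha-\rho z_\alpha')\ge1-\sin\alpha>0.
\]
At $\alpha=0$ we have $\partial_\alpha z_\alpha\ge1$ directly.

Fix $\rho>0$. At the least permitted $\alpha\ge0$ the value $z_\alpha(\rho)$ is $\sqrt{(1-\rho^2)_+}$.
For $\alpha$ near $\pi/2$, integrating up to $2\cos\alpha$ gives $z_\alpha(\rho)\ge\sin\alpha\,(1+2^{1-n}\cos\alpha)>1$.
Since $z_{-\alpha}=-z_\alpha$, every point of $\mathcal W$ lies on exactly one $\mathcal C_\alpha$.
The implicit function theorem shows that $\Theta$ is smooth with $\partial_z\Theta>0$.
Finally $\partial_\phi\Theta$ is a positive multiple of $\rho+z_\alpha z_\alpha'>0$.
\end{proof}

Let $\alpha_*$ be the value of $\Theta$ on $\partial_DM_0$, so that $\mathcal C=\mathcal C_{\alpha_*}\cap\Omega$.

\begin{lem}\label{trap}
Suppose $0<a=a(M_0)\le1$. There are $\alpha_0<\arcsin a$ and $C,\mu>0$ such that, for $t<T_0$, we have $M_t\subset\mathcal W$ and
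\[
|\phi|\le\alpha_0,\qquad|\Theta-\alpha_*|\le Ce^{-\mu t}\qquad\text{on }M_t.
\]
\end{lem}
\begin{proof}
The bound $|z|\le a$ is preserved. It is strict on $\partial_NM_t$ because $\nabla_\eta z=z$.
Hence $M_t$ avoids the poles and lies in $\mathcal W$, and $\alpha_0=\max_{M_0}|\Theta|<\arcsin a$ by Lemma \ref{fol}.

The level sets of $\Theta$ are minimal, so \eqref{trace} gives $|\L\Theta|\le C_1|\nabla\Theta|$ on compact subsets of $\mathcal W$. Also $\nabla_\eta\Theta=0$.
Lemma \ref{mp} gives $|\phi|\le|\Theta|\le\alpha_0$.
The flow thus stays in a fixed compact subset of $\mathcal W$, and $C_1$ is independent of time.

Let $b=B-\exp(k|x|^2)$, with $k=C_1^2/(4n)$ and $B$ so large that $b\ge1$ on the flow. With $q=|\nabla|x|^2|$ we have
\[
\L b-C_1|\nabla b|=k\exp(k|x|^2)\,(2n+kq^2-C_1q)\ge nk\ge\mu b
\]
for some $\mu>0$, and $\nabla_\eta b<0$. Now apply Lemma \ref{mp} to $\pi e^{-\mu t}b\pm(\Theta-\alpha_*)$.
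\end{proof}

If $a(M_0)=0$, then $M_0$ is the stationary flat annulus. We exclude this case from now on.

\begin{defn}
A \emph{meridional graph} is a set $\{\phi=u(r,\omega)\}$, where $u:[1,R_*]\times\S^{n-1}\to(-\frac\pi2,\frac\pi2)$ is continuous.
\end{defn}

If $t<T_0$ and $\IP{\nu}{\xi}>0$ on $M_t$, then $M_t$ is a meridional graph with $u$ smooth.
Indeed $|x|$ has no critical points, so $1<|x|<R_*$ in the interior.
The projection $(r,\omega)$ is then a local diffeomorphism taking boundary to boundary.
It is therefore a covering, and it has one sheet over $r=R_*$.

\begin{lem}\label{dir}
If $M_0$ is a meridional graph, then for all $t<T$ we have $|x|<R_*$ away from $\partial_DM_t$, and $|x^\top|\ge c>0$ on $\partial_DM_t$, with $c$ independent of $t$.
\end{lem}
\begin{proof}
The first claim follows from $\L|x|^2<0$.
On $\partial_DM_0$ the function $|x|^2$ is maximal, and $\Delta|x|^2=2n>0$ because $H=0$.
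So its gradient does not vanish there.
Hence for small $\eps>0$ the inequality
\[
\eps|z-h|\le R_*^2-|x|^2
\]
holds on $M_0$, and holds strictly on $\Sigma$. By Lemma \ref{mp} it holds on $M_t$.
Differentiating along the outward conormal $N$ of $\partial_DM_t$ gives $\eps|\IP{N}{e}|\le2\IP{N}{x}=2|x^\top|$.
The unit vector $N$ lies in the span of $e$ and $x$, which make a fixed angle in $(0,\pi)$. The claim follows.
\end{proof}

\begin{prop}\label{conv}
Suppose $a(M_0)\le1$ and $\IP{\nu}{\xi}\ge c>0$ on $M_t$ for $t_0\le t<T_0$. Then $T_0=T=\infty$, and $M_t\to\mathcal C$ exponentially in every $C^k$ norm.
\end{prop}
\begin{proof}
For $t\ge t_0$ the flow is a meridional graph. The graph function solves
\[
u_t=a^{ij}(r,u,Du)D_{ij}u+b(r,u,Du),\qquad u_r|_{r=1}=0,\qquad u|_{r=R_*}=\text{const},
\]
on the fixed manifold $[1,R_*]\times\S^{n-1}$. The coefficients are smooth, and $(a^{ij})$ is positive definite, for $|u|<\pi/2$.
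We have $|u|\le\alpha_0$ by Lemma \ref{trap}, and $|Du|\le C$ by hypothesis.
For such a problem, these bounds imply time-independent bounds for all derivatives of $u$ away from the initial time.
This is the H\"older gradient estimate followed by Schauder theory \cite[Chapters IV, XII, XIII]{Li}.

If $T_0$ were finite, the flow would converge to a smooth meridional graph and continue as one, a contradiction.
Since $\partial_\phi\Theta>0$, Lemma \ref{trap} shows that $u$ converges uniformly and exponentially to the graph function of $\mathcal C$.
Interpolation finishes the proof.
\end{proof}

\section{Hypersurfaces without symmetry}

Throughout this section $M_0$ satisfies \eqref{cond} and $\lambda=\Lambda(M_0)$. Lemma \ref{trap} gives
\begin{equation}\label{gap}
\cos\phi\ge\cos\alpha_0>\lambda\qquad\text{on }M_t,\quad t<T_0.
\end{equation}

\begin{lem}
$M_0$ is a meridional graph.
\end{lem}
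\begin{proof}
The unit chord joining latitudes $\phi<\phi'$ on one meridian has vertical component $\cos\frac{\phi+\phi'}2$.
By \eqref{gap}, the projection $(r,\omega)$ is therefore injective on $M_0$.
So the image of the interior of $M_0$ lies in $\{r>1,\ r\ne R_*\}$.
It is relatively closed there by compactness, and open by invariance of domain.
Being bounded, it equals $\{1<r<R_*\}$.
\end{proof}

By Lemma \ref{dir}, for $t<T_0$ the hypersurfaces $M_t$ form an isotopy in $\Omega$ and meet $\partial\Omega$ transversally, exactly along their boundaries.
Each divides $\Omega$ into two parts.
Let $\Omega_t^+$ be the closed part that meets the outer sphere in $\{z\ge h\}$, and let $\nu$ point into it.
Define
\[
V=\{v\in\S^n:\IP{v}{e}>\lambda\},\qquad\sigma_vx=x-2\IP{x}{v}v,
\]
\[
C_x=\{\sigma_vx:v\in V,\ \IP{x}{v}<0\}=\{y:|y|=|x|,\ \IP{y-x}{e}>\lambda|y-x|\}.
\]

\begin{prop}\label{reflect}
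If $t<T_0$ and $x\in M_t$, then $C_x\subset\Omega_t^+$.
\end{prop}
\begin{proof}
Let $t=0$. The set $C_x$ is connected, as it is parametrised by a convex subset of $\S^n$.
It misses $M_0$ by the definition of $\lambda$.
By \eqref{gap} it contains the points just north of $x$ on its meridian. Hence $C_x\subset\Omega_0^+$.

Any compact subinterval of $[0,T_0)$ is a finite union of closed intervals on each of which $M_t=\{s=g(p,t)\}$ in fixed smooth collar coordinates $(p,s)\in M^n\times(-1,1)$.
We choose these so that $\partial M^n\times(-1,1)\subset\partial\Omega$ and $s$ increases into $\Omega^+_t$.
It suffices to propagate the claim through one such interval.

Let $G=s-g(p,t)$ near $M_t$, and extend $G$ to $\Omega$ so that it is positive on $\Omega_t^+\setminus M_t$ and negative outside $\Omega^+_t$.
The expression $\partial_tG-\tr_{DG^\perp}D^2G$ vanishes on $M_t$ by the flow equation.
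The derivative $\partial_rG$ vanishes on $M_t\cap\Sigma$ by orthogonality.
Both are Lipschitz in $s$, because $g$ does not depend on $s$.
So both are $O(|G|)$, near $M_t$ and on $\Sigma$ respectively.

Fix $v\in V$ and let $f(x,t)=G(\sigma_vx,t)$ on $M_t\cap\{\IP{x}{v}\le0\}$.
The reflected family $\sigma_vM_t\subset\Omega$ also moves by mean curvature and meets $\Sigma$ orthogonally.
By \eqref{trace},
\[
|\L f|\le C(|f|+|\nabla f|),\qquad|\nabla_\eta f|\le C|f|.
\]
(Where $\sigma_vx$ is far from $M_t$ these hold because $|f|$ is bounded below.)
We have $f=0$ on $\{\IP{x}{v}=0\}$.
If $x\in\partial_DM_t$, then $\sigma_vx$ lies on the outer sphere at height at least $h$, so $f\ge0$.
Lemma \ref{mp} shows that $f\ge0$ is preserved.
\end{proof}

\begin{lem}\label{column}
There are $\delta,c>0$ such that, for all $t<T_0$ and $w\in\S^{n-1}$,
\[
s_w\ge c\,|x^\top|\qquad\text{on }M_t\cap\{\IP{\omega}{w}\ge1-\delta\}.
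\]
Moreover $x^\top\neq0$ on $M_t$ for $0<t<T_0$.
\end{lem}
\begin{proof}
Let $x\in M_t$ and $v\in V$ with $v\perp x$.
For small $\theta>0$ put $v_\theta=\cos\theta\,v-\sin\theta\,x/|x|\in V$.
By Proposition \ref{reflect}, the point $\sigma_{v_\theta}x=x+2|x|\sin\theta\,v_\theta$ lies in $\Omega_t^+$.
Letting $\theta\to0$ gives $\IP{\nu}{v}\ge0$.

If $\omega=w$, then $K_w/|x|$ is a unit vector with vertical component $\cos\phi$.
By \eqref{gap} there are therefore $\delta,c>0$ with the following property: if $\IP{\omega}{w}\ge1-\delta$, then every vector within distance $c|x|$ of $K_w$ is a positive multiple of an element of $V$.
Let $P$ be the component of $\nu$ orthogonal to $x$, so that $|x||P|=|x^\top|$.
If $P\ne0$, take $v$ in the direction of $K_w-c|x|P/|P|$, which is orthogonal to $x$. This gives $s_w\ge c|x^\top|$.
If $P=0$, both sides vanish.

Now let $t>0$. The zero set of $x^\top$ avoids the boundary, by Lemma \ref{dir} and because $|x^\top|=1$ on $\partial_NM_t$.
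At a zero, take $w=\omega$. Then $s_w$ vanishes at this point and is non-negative in a space-time neighbourhood.
By \eqref{jacobi} and the strong maximum principle, $s_w$ vanishes nearby on $M_t$, and hence so does $x^\top$.
The zero set is thus open and closed in $M_t$, and so it is empty.
\end{proof}

\begin{prop}\label{grad}
For each $t_0\in(0,T_0)$ there is $c_0>0$ such that $\IP{\nu}{\xi}\ge c_0$ on $M_t$ for $t_0\le t<T_0$.
\end{prop}
\begin{proof}
Fix $w\in\S^{n-1}$ and set
\[
\vartheta=\IP{\omega}{w}-1+\tfrac\delta2(1+\sin\phi),\qquad\psi=\exp(k\vartheta)-1.
\]
Lemma \ref{column} applies on $\{\vartheta\ge0\}$.
On $\Omega\cap\{|\phi|\le\alpha_0\}$ the Hessian of $\vartheta$ is bounded and $|D\vartheta|$ is bounded below.
Since $D\vartheta\perp x$, we have $|\nabla\vartheta|^2\ge(1-|x^\top|^2)|D\vartheta|^2$.
So we can fix $k$ such that
\[
\L\psi=-k\exp(k\vartheta)\big(k|\nabla\vartheta|^2+\tr_TD^2\vartheta\big)<0\qquad\text{wherever }|x^\top|\le\tfrac12.
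\]
Choose $c_1\in(0,\frac12)$ with $|x^\top|\ge c_1$ on $M_{t_0}$ and on $\partial M_t$ for all $t$.
Choose $\eps>0$ with $\eps\psi<cc_1$ everywhere.

We claim that $s_w-\eps\psi>0$ on $\{\vartheta\ge0\}$ for $t\ge t_0$.
This holds where $|x^\top|\ge c_1$, and also where $\vartheta=0$, since $s_w>0$ there.
A first zero would therefore be an interior point with $t>t_0$, $\vartheta>0$ and $|x^\top|<\frac12$. At such a point
\[
0\ge\L(s_w-\eps\psi)>|A|^2s_w\ge0,
\]
which is absurd.

The constants do not depend on $w$.
At points with $\omega=w$ we have $\vartheta\ge\frac\delta2(1-\sin\alpha_0)$ and $\xi=\rho K_w$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{grad} and \ref{conv} give everything except the monotonicity of $\Lambda$.
Suppose $t>0$, $x\in M_t$ and $y\in M_t\cap C_x$.
Since $C_x$ is open in its sphere, it contains points just south of $y$.
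As $M_t$ is a meridional graph, this contradicts Proposition \ref{reflect}.
Hence $\Lambda(M_t)\le\Lambda(M_0)$.
In particular \eqref{cond} holds at every time, and we may restart the argument there.
\end{proof}

\section{Reflectively symmetric graphs}

The hypotheses of Theorem \ref{refl} do not imply \eqref{cond}.
Here the gradient bound comes from the observation that $s_{e_i}$ and $x_i$ satisfy the same condition on the free boundary.

\begin{proof}[Proof of Theorem \ref{refl}]
Write $s_i=s_{e_i}$ and let $t<T_0$.
By Lemma \ref{trap} we have $\rho\ge\cos\alpha_0$ on $M_t$.
So $\IP{\nu}{\xi}=\sum_ix_is_i>0$ on $M_0$, which is therefore a meridional graph.

The symmetries persist by uniqueness, and thus $s_i=0$ on $\{x_i=0\}$.
On $\partial_DM_t$ the normal lies in the span of $x$ and $e$, so $s_i=\pm\omega_i|x^\top|$.
By Lemma \ref{dir} and continuity, the sign is always positive and $s_i\ge c\,x_i$ on $\partial_DM_t\cap\{x_i\ge0\}$.
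Lemma \ref{mp} and \eqref{jacobi} now give $s_i\ge0$ on $M_t\cap\{x_i\ge0\}$.

Put $\delta=\cos\alpha_0/(2\sqrt n)$.
By \eqref{killing} and compactness, there is $\eps\in(0,c)$ such that $f=s_i-\eps(x_i-\delta)$ is non-negative on $M_0\cap\{x_i\ge0\}$.
It is positive on $\{x_i=0\}$ and on the Dirichlet boundary in this half-space. Moreover
\[
\L f=|A|^2s_i\ge0,\qquad\nabla_\eta f=s_i-\eps x_i=f-\eps\delta.
\]
Lemma \ref{mp} gives $f\ge0$.

By symmetry every term $x_is_i$ is non-negative, and $x_is_i\ge2\eps\delta^2$ if $|x_i|\ge2\delta$.
At each point of $M_t$ some $|x_i|$ is at least $2\delta$.
Hence $\IP{\nu}{\xi}\ge2\eps\delta^2$, and Proposition \ref{conv} applies.
\end{proof}

\begin{rmk}
If $M_0$ in Theorem \ref{main} or \ref{refl} is a graph, then $\IP{\nu}{e}$ has a positive lower bound for all time.
This function satisfies $\L\IP{\nu}{e}=|A|^2\IP{\nu}{e}$, and it equals $\IP{\nu}{\xi}$ on $\partial_NM_t$.
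On $\partial_DM_t$ it is bounded below because the inequality $\eps|z-h|\le R^2-\rho^2$ is preserved, as in Lemma \ref{dir}.
\end{rmk}

\section{Lipschitz graphs}

In our first example the flow enters the ball just south of the free boundary, and this traps the boundary.

\begin{prop}\label{ex1}
Let $n\ge2$, $0<\phi_*<\pi/2$ and $\eps>0$. There is a rotationally symmetric admissible graph with $h=0$ and $T<\infty$ such that
\[
0\le z\le\sin\phi_*+\eps,\qquad\Lambda\le\cos\phi_*+\eps,
\]
and whose Lipschitz constant is at most $\max\{\tan\phi_*,\cot\phi_*\}+\eps$.
\end{prop}
\begin{proof}
We construct the profile curve in the half-plane $\omega=e_1$.
Let $\rho_*=\cos\phi_*$, and let $x_*$ be the point of $\Sigma$ in this half-plane at latitude $\phi_*$.
For small $\delta_0$ take the concave arc
\[
z=\sqrt{1-\rho^2}+\tfrac14(\rho-\rho_*)^2,\qquad|\rho-\rho_*|\le\delta_0,
\]
and continue it to the right along its tangent line until it reaches $z=0$, at $\rho=R$.
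By changes that are small in $C^1$ and supported away from $\rho_*$, make the curve smooth and arrange $H=0$ at $\rho=R$.

The slope is within $\eps/2$ of $-\cot\phi_*$.
The radius $|x|$ increases strictly for $\rho\ge\rho_*$, so $R>1$.
The curve lies below its tangent line at $x_*$ and separates from it quadratically.
Hence, for some large $k$,
\[
\Psi:=|x|^2-1-k\big(1-\IP{x}{x_*}\big)\le-(\rho-\rho_*)^2
\]
on the curve, and so also on the hypersurface it generates.
Fix $t_*>0$ with $2nt_*\le\min\{k,(R-\rho_*)^2\}$.

For $0<\delta<\delta_0$, cut the curve at $\rho=\rho_*-\delta$.
Join the new endpoint to $\Sigma$ by a radial segment, and round the corner.
Since $\Psi$ is convex and $\Psi(0)<0$, we can do this keeping $\Psi\le0$.
Finally add $\sigma\ge0$ times a fixed non-negative bump function, which is positive at $\rho_*$ and supported in $|\rho-\rho_*|<\delta/2$.
For small $\sigma>0$ we obtain an admissible graph with $\Psi\le C\sigma$.

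The height and slope bounds hold if $\delta$ and then $\sigma$ are small.
Two distinct points of the profile with equal $|x|$ must both lie close to $x_*$.
A unit chord of a sphere about the origin joining latitudes $\phi$ and $\phi'$ has vertical component at most $\cos\frac{\phi+\phi'}2$.
This gives the bound for $\Lambda$.

Suppose $T>t_*$. The function $f=C\sigma-2nt-\Psi$ satisfies $\L f=0$.
It is non-negative initially, and on $\partial_DM_t$ for $t\le t_*$.
At a point of $\partial_NM_t$ with $f<0$ we have $\Psi>-k$.
So $\IP{x}{x_*}>0$ and $\nabla_\eta f=-2-k\IP{x}{x_*}<0$.
By Lemma \ref{mp}, $f\ge0$.
The free boundary is a sphere of some latitude $\phi(t)$, and we obtain
\begin{equation}\label{push}
k\big(1-\cos(\phi(t)-\phi_*)\big)\ge2nt-C\sigma,\qquad t\le t_*.
\end{equation}

With $\delta$ fixed, the initial data depend smoothly on $\sigma$ down to $\sigma=0$, and $\phi(0)>\phi_*$ is independent of $\sigma$.
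By the uniform short time estimates, $\phi(t)>\phi_*$ on a time interval independent of $\sigma$.
For small $\sigma$ this interval contains $[0,C\sigma/(2n)]$, and at later times \eqref{push} excludes $\phi(t)=\phi_*$.
Taking also $C\sigma\le nt_*$, we find
\[
\phi(t_*)\ge\phi_*+\sqrt{2nt_*/k}.
\]
But $\sin\phi(t_*)\le\max_{M_0}z$, which is as close to $\sin\phi_*$ as we wish if $\delta$ and $\sigma$ are small.
Since $k$ and $t_*$ were fixed beforehand, this is a contradiction.
\end{proof}

The remaining examples are invariant under the group $O(n-1)$ acting on $(x_2,\dots,x_n)$, where $n\ge3$.
Let $\Pi$ be the projection onto these coordinates, and put $Y=|\Pi x|^2$. Then
\begin{equation}\label{Y}
\L Y=-2(n-2)-2\Upsilon,\qquad\Upsilon:=1-|\Pi\nu|^2\in[0,1].
\end{equation}
By uniqueness, a point of $\partial_NM_0\cap\{Y=0\}$ moves continuously on the circle $\Sigma\cap\{Y=0\}$.

\begin{prop}\label{ex2}
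Let $0<a\le1$, $L>0$ and $a^2(1+L^2)>1$. For all large $n$ there is an admissible $L$-Lipschitz graph with $h=0$, $0\le z<a$ and $T<\infty$.
\end{prop}
\begin{proof}
Choose $\phi_1\in(0,\pi/2)$ with $\cot\phi_1<L$ and $\sin\phi_1<a$.
The line $\ell(x_1)=(1-x_1\cos\phi_1)/\sin\phi_1$ is tangent to the unit circle.
Thus $\ell(\cos\phi)\ge\sin\phi$, with equality only at $\phi_1$.
Choose $\phi_2\in(\phi_1,\pi/2)$ with $\ell(\cos\phi_2)<a$.
Choose $g\in C_c^\infty(\R)$ with $0\le g<a$, $|g'|<L$ and $g=\ell$ on $[\cos\phi_2,1]$.

Let $\zeta\in C_c^\infty((2,\infty))$ be non-negative, and non-decreasing up to a point $Y_0$ where it attains its maximum $\zeta(Y_0)>1$.
If this maximum is close to $1$ and $\zeta$ varies slowly as a function of $\sqrt Y$, then $u_0=\zeta(Y)g(x_1)$ is $L$-Lipschitz and $0\le u_0<a$.
Take $R$ so large that $u_0=0$ for $\rho\ge R-1$, and let $M_0$ be the graph of $u_0$ over $1\le\rho\le R$.
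These choices, and the constants below, are independent of $n$.

Suppose $T>t_*:=Y_0/(2n)$, and put $\Phi=z-\zeta(Y+2nt)g(x_1)$.
This function vanishes initially and on $\partial_DM_t$.
We have $|x|\le R$ along the flow, and $2\le\L(Y+2nt)\le4$ by \eqref{Y}.
Hence $|\L\Phi|\le C$ and $|\nabla_\eta\Phi|\le C$.

The function $b=\frac1n\exp\big(-n(|x|^2-1)/(2R^2)\big)$ satisfies $\L b\ge0$, because $|\nabla|x|^2|^2\le4R^2$.
Also $\nabla_\eta b=-R^{-2}$.
By Lemma \ref{mp}, $|\Phi|\le CR^2b+Ct$.
The boundary point starting at $e_1$ has the form $\cos\phi(t)\,e_1+\sin\phi(t)\,e$, with $\phi(t)\in[0,\pi]$ because $z\ge0$. It satisfies
\[
\big|\sin\phi(t)-\zeta(2nt)\,g(\cos\phi(t))\big|\le C'/n,\qquad t\le t_*.
\]

For large $n$ this forces $\phi(t_*)>\phi_2$, since $\zeta(Y_0)>1$.
So there are times $t_1<t_2<t_*$ with $\phi(t_i)=\phi_i$. Then
\[
\zeta(2nt_1)=1+O(1/n),\qquad\zeta(2nt_2)=\frac{\sin\phi_2}{\ell(\cos\phi_2)}+O(1/n).
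\]
The fraction is less than $1$. For large $n$ this contradicts the monotonicity of $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For (i), apply Proposition \ref{ex1} with $\cos\phi_*<\lambda$ and $\sin\phi_*<a$.
For (ii), apply it with $\phi_*<\pi/4$, $\cot\phi_*<L$ and $\sin\phi_*<a$.
Part (iii) is Proposition \ref{ex2}.
\end{proof}

\section{Mean concave graphs}

Let $m=n-2\ge1$. We attach to a cone a thin fin with cross-section $\S^m$, in the spirit of the mean convex handles of Lawson--Michelsohn \cite{LM}.
The fin will collapse at a point $B\in\Sigma$ while it still survives at a point $A$ further south.

Fix a smooth non-decreasing function $\chi$ on $[0,\infty)$, constant for large arguments, with $\chi(0)=\chi'(0)=0$ and $\chi(d)\ge1-\cos d$.
Fix $\gamma\in(0,\frac1{24}]$ with $\gamma\sup|\chi''|\le\frac14$, and set
\[
\tau_0=\frac1{2m},\qquad\theta=\frac{\gamma\tau_0}{48},\qquad\tau_1=(1+2\theta)\tau_0.
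\]
Let $\Gamma$ be the arc of $\Sigma\cap\{Y=0\}$ from $e_1$ to $e$.

\begin{lem}\label{data}
There are points $A,B\in\Gamma$, with $B$ north of $A$, and for all small $\eps>0$ an $O(n-1)$-invariant admissible graph $M_0$ with $R=6/5$, $0<z<1$ and $H<0$ away from $\partial_DM_0$, such that the following hold. The neighbourhoods, the function $W_1$ and the constant $C$ do not depend on $\eps$.
\begin{enumerate}
\item[(a)] $\partial_NM_0$ contains a point of $\Gamma$ south of $A$.
\item[(b)] Near $A$, $M_0$ is given by $Y=\eps^2\big(W_1(x)+\gamma\chi((|x|-1)/\eps)\big)$, where $W_1$ is smooth and $W_1(A)=1$.
\item[(c)] Near $B$ we have $Y\le(1+\theta)\eps^2$ on $M_0$.
\item[(d)] Near the arc $I\subset\Gamma$ from $e_1$ to $B$ we have $Y\le C\eps^2$ on $M_0$.
\end{enumerate}
\end{lem}
\begin{proof}
The graph of $u$ has $H<0$ exactly when $a^{ij}u_{ij}>0$, where $a^{ij}=\delta_{ij}-u_iu_j/(1+|Du|^2)$.
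We also use the following consequence of $\tr_TD^2Y\ge2m>n/2$:
\begin{equation}\label{crit}
\text{if }\partial_z\psi>0\text{ and }|D^2\psi|\le\tfrac12,\text{ then }\{Y=\psi\}\text{ is locally a graph with }H<0.
\end{equation}
Here $|D^2\psi|$ is the operator norm.

\emph{Step 1: a cone with a cusp.}
Put $y=\sqrt Y$ and $u^0=\rho/8+\sigma\sqrt{y\rho}$.
The matrix $(a^{ij})$ lies between $0$ and the identity, and it is the identity on the $m$ directions tangent to the orbits.
On $\{\rho=1,\ y>0\}$ we therefore have
\[
a^{ij}u^0_{ij}\ge\tfrac m8+\sigma\Big(\big(\tfrac m2-\tfrac14\big)y^{-3/2}-Cy^{-1/2}\Big)\ge\tfrac m8-C'\sigma.
\]
Fix $\sigma\in(0,\frac18)$ so that this is positive.
With $s=z/\rho-\frac18$, the graph of $u^0$ is $\{Y=\rho^2(s/\sigma)^4,\ s\ge0\}$.

\emph{Step 2: the fin.}
Let $\delta\ll\sigma$ be small. Take a smooth non-decreasing function $g$ with $g=0$ for $s\le\delta/2$, $g=(s/\sigma)^4$ for $s\ge\delta$, and $C^2$ norm $O(\delta^2)$ on $\{s\le\delta\}$.
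Take a smooth function $W$ with $W'>0$ for $s\le\delta$, $W(-\frac1{16})=0$, and $W=0$ for $s\ge2\delta$.
Let $A\in\Gamma$ be the point with $s=-\frac1{32}$, and scale $W$ so that $W_1=\rho^2W(s)$ equals $1$ at $A$.
Choose $B\in\Gamma$ north of $A$ with $s(B)<0$ and $W_1(B)<1+\theta$.

Put $\psi_1=\rho^2(g(s)+\eps^2W(s))$. For small $\eps$ the function $g+\eps^2W$ has positive derivative.
So $\{Y=\psi_1\}$ is a cone, and it is the graph of a function $u$, smooth for $\rho>0$, with $\rho/16\le u\le\rho/4$.
Being a cone, it meets $\Sigma$ orthogonally.
It has $H<0$, by \eqref{crit} where $s\le\delta$, and by Step 1 and continuity where $s\ge\delta$.

\emph{Step 3: thickening the fin above $A$.}
Take a cut-off $b_1(x_1)$ equal to $1$ near $x_1(A)$, with small support contained in $(x_1(B),1)$.
Take a cut-off $b_2(s)$ equal to $1$ for $s\le\delta$ and to $0$ for $s\ge2\delta$. Put
\[
\psi_2=\gamma\eps^2\chi\big((|x|-1)/\eps\big)\,b_1(x_1)\,b_2(s),
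\]
and consider the hypersurface $\{Y=\psi_1+\psi_2\}$ in $\{|x|\ge1,\ z>0\}$.

The function $\psi_2$ vanishes on $\Sigma$ together with its gradient, so the free boundary and the contact angle are unchanged.
Where $s\le\delta$ we have $\partial_z\psi_2\ge0$ and $|D^2\psi_2|\le\frac14+O(\eps)$, so \eqref{crit} still applies.
Where $s\ge\delta$ the support of $\psi_2$ stays away from $\Sigma$, because $x_1>x_1(B)$ and $s(B)<0$.
So $\psi_2=O(\eps^2)$ in $C^2$ there.
The new hypersurface is therefore a graph over the same domain, with $H<0$ and $0<z\le\rho/4$.
On the modified part $Y\le\rho^2(2\delta/\sigma)^4+O(\eps^2)$ and $x_1$ is close to $x_1(A)<1$.
So for small $\delta$ the graph is unchanged over $\rho\ge1$.

\emph{Step 4: the Dirichlet boundary.}
Call the resulting function $u$ again, and let $v=2(\rho-1)$, whose graph also has $H<0$.
We have $v<u$ for $\rho\le1+\frac1{32}$ and $v>u$ at $\rho=\frac65$.
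In between, $\partial_\rho(v-u)\ge\frac74$.

Let $j$ be smooth and convex, with $j(q)=\max\{q,0\}$ for $|q|\ge1$ and $j''>0$ on $(-1,1)$.
Replace $u$ by $v+\iota\,j((u-v)/\iota)$, whose Hessian is
\[
j'D^2u+(1-j')D^2v+\iota^{-1}j''\,D(u-v)\otimes D(u-v).
\]
Where $j'$ is near $0$ or $1$, the inequality $H<0$ holds by continuity, since the last term has the favourable sign.
Elsewhere that term dominates when $\iota$ is small.

Near $\rho=\frac65$ the function is radial, and $-H$ is a positive multiple of the derivative of $\rho^{n-1}u'/\sqrt{1+u'^2}$.
Multiply this derivative by a cut-off with values in $[0,1]$ that vanishes only at $\rho=\frac65$ and equals $1$ outside a short interval.
This gives $H=0$ on the outer boundary and $H<0$ elsewhere.

Properties (a)--(d) hold by construction; the point in (a) is the one with $s=-\frac1{16}$.
\end{proof}

\begin{lem}\label{outer}
Let $J\subset\Gamma$ be compact, let $U\subset\{\rho<R\}$ be a neighbourhood of $J$, and let $0<\varsigma<2m$. There is $t_*>0$, independent of $\eps$, with the following property. If $b\ge0$ and $Y\le b$ on $M_0\cap U$, then $M_t\cap J=\emptyset$ whenever $b/(2m-\varsigma)<t\le t_*$ and $t<T$.
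\end{lem}
\begin{proof}
Choose smooth functions $G$ and $\Xi$ on $\R^{n+1}$, constant outside a compact set and with vanishing radial derivative on $\Sigma$, as follows.
We take $G\ge0$, with $G=0$ on a smaller neighbourhood $U'$ of $J$ and $G=R^2$ outside $U$.
We take $\Xi\le2m-\varsigma$, with equality on $J$ and with $\Xi\le-n\sup|D^2G|$ outside $U'$.

The function $f=b+G-t\,\Xi-Y$ is non-negative initially and on $\partial_DM_t$.
We have $\nabla_\eta f=-2Y\le0$, and \eqref{Y} gives $\L f\ge\varsigma-Ct$.
So $f\ge0$ for $t\le t_*:=\varsigma/C$. On $J$ we have $f=b-(2m-\varsigma)t$.
\end{proof}

The next lemma says that the thickened fin outlives the round cylinder of radius $\eps$, which vanishes at time $\eps^2\tau_0$.

\begin{lem}\label{inner}
If $\eps$ is small, then $A\notin M_t$ for $t\le\eps^2\tau_1$, $t<T$.
\end{lem}
\begin{proof}
Rescale by $X=(x-A)/\eps$ and $\tau=t/\eps^2$, and write $Y$ also for $|\Pi X|^2$.
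Let $\hat X=X-\Pi X$ and $d=\IP{X}{A}$. Define
\[
p(\tau)=(1-2\tau/\tau_0)_+^2,\qquad v(d,\tau)=\frac12\int_0^\tau p+p(\tau)(1-\cos d).
\]
Since $p'\le-p$, we have $v_\tau-v_{dd}\le-p/2$. For $\tau\ge\tau_0/2$ we have $\gamma v=4\theta$.

Put $\mu=\theta/(1+\tau_1)$ and $K=8/\theta$. For $0\le\tau\le\tau_1$ and small $\kappa>0$ let
\[
\beta=1-2m\tau+\gamma v-\mu(1+\tau),\qquad E=\kappa\exp(K\tau)|\hat X-A|^2,\qquad\psi=\beta-E.
\]
Then $\theta\le\beta\le2$, and $\beta\ge\frac14$ when $p>0$.
The set $\{Y\le\psi\}$ is compact.
On it $E\le2$, so $DE$ and $D^2E$ tend to zero uniformly as $\kappa\to0$.
In particular $|D^2\psi|\le1$ there.
We choose $\kappa$ small first, and then $\eps$.

We claim that $Y-\psi>0$ on the rescaled flow.
This holds at $\tau=0$ for small $\eps$, by Lemma \ref{data}(b) and $\chi\ge1-\cos d$.
Consider a first zero. It is not on the distant Dirichlet boundary.
On the free boundary we would have $d=O(\eps)$ and $\eta=A+O(\eps)$, hence
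\[
\nabla_\eta(Y-\psi)=-2\kappa\exp(K\tau)+O(\eps)<0,
\]
which is impossible at a minimum. So the zero is interior.
Since $\psi$ depends only on $\hat X$ and $\tau$, we have $|D^2\psi(\nu,\nu)|\le\Upsilon$. By \eqref{Y}, at the zero
\begin{equation}\label{last}
0\ge\L(Y-\psi)\ge\tfrac12\gamma p+\mu+KE-3\Upsilon-o(1),
\end{equation}
where $o(1)\to0$ as $\kappa\to0$, uniformly in $\eps$.

If $E\ge\theta/2$, then $KE\ge4>3\Upsilon$.
Otherwise $Y=\psi\ge\beta/2$ and $\nu$ is parallel to $D(Y-\psi)$, so
\[
3\Upsilon=\frac{3|D\psi|^2}{4\psi+|D\psi|^2}\le\frac{3\gamma^2p^2}{\beta}+o(1)\le12\gamma^2p+o(1)\le\tfrac12\gamma p+o(1).
\]
In both cases the right-hand side of \eqref{last} is positive for small $\kappa$. This proves the claim.

At $X=0$ we have $Y-\psi\le\kappa\exp(K\tau_1)-\theta<0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concave}]
Take $M_0$ from Lemma \ref{data}, and choose $\varsigma$ with $(2m-\varsigma)\tau_1>1+\theta$.
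Apply Lemma \ref{outer} with $J=\{B\}$, using (c), and with $J=I$, using (d).
This gives a $t_*>0$ such that, if $\eps$ is small and $T>t_*$, then
\[
B\notin M_t\quad\text{for }\eps^2\tau_1\le t\le t_*,\qquad\text{and}\qquad I\cap M_{t_*}=\emptyset.
\]
Follow the boundary point given by (a). It moves continuously on the half-circle $\Sigma\cap\{Y=0,\ z\ge0\}$.
By Lemma \ref{inner} it stays south of $A$ until time $\eps^2\tau_1$.
From then until time $t_*$ it cannot reach $B$.
It therefore lies in $I\cap M_{t_*}$, which is empty. Hence $T\le t_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} Y.~Bao and R.~Haslhofer. Quantitative avoidance for free boundary flows and applications. arXiv:2609.01026.

\bibitem{BI} P.~Bryan and M.N.~Ivaki. Harnack estimate for mean curvature flow on the sphere. arXiv:1508.02821.

\bibitem{CG} B.~Chow and R.~Gulliver. Aleksandrov reflection and geometric evolution of hypersurfaces. \emph{Comm. Anal. Geom.}, 9:261--280, 2001.

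\bibitem{EH} K.~Ecker and G.~Huisken. Mean curvature evolution of entire graphs. \emph{Ann. of Math. (2)}, 130:453--471, 1989.

\bibitem{E} N.~Edelen. The free-boundary Brakke flow. \emph{J. Reine Angew. Math.}, 758:95--137, 2020.

\bibitem{EHIZ} N.~Edelen, R.~Haslhofer, M.N.~Ivaki and J.J.~Zhu. Mean convex mean curvature flow with free boundary. \emph{Comm. Pure Appl. Math.}, 75:767--817, 2022.

\bibitem{H} G.~Huisken. Non-parametric mean curvature evolution with boundary conditions. \emph{J. Differential Equations}, 77:369--378, 1989.

\bibitem{K} N.~Korevaar. An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation. \emph{Proc. Sympos. Pure Math.}, 45(2):81--89, 1986.

\bibitem{La} B.~Lambert. The constant angle problem for mean curvature flow inside rotational tori. arXiv:1207.4422.

\bibitem{LM} H.B.~Lawson and M.-L.~Michelsohn. Embedding and surrounding with positive mean curvature. \emph{Invent. Math.}, 77:399--419, 1984.

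\bibitem{Li} G.M.~Lieberman. \emph{Second order parabolic differential equations}. World Scientific, 1996.

\bibitem{LW} J.H.~Lira and G.A.~Wanderley. Mean curvature flow of Killing graphs. arXiv:1210.0629.

\bibitem{MM} L.~Mazet and A.~Mendes. Free boundary minimal hypersurfaces outside of the ball. arXiv:2206.08198.

\bibitem{St} A.~Stahl. Regularity estimates for solutions to the mean curvature flow with a Neumann boundary condition. \emph{Calc. Var. Partial Differential Equations}, 4:385--407, 1996.

\bibitem{V} V.-M.~Vulcanov. \emph{Mean curvature flow of graphs with free boundaries}. PhD thesis, Freie Universit\"at Berlin, 2010.

\bibitem{WW} G.~Wheeler and V.-M.~Wheeler. Mean curvature flow with free boundary outside a hypersphere. \emph{Trans. Amer. Math. Soc.}, 369:8319--8342, 2017. arXiv:1405.7774.

\bibitem{WW2} G.~Wheeler and V.-M.~Wheeler. Mean curvature flow with free boundary -- Type 2 singularities. arXiv:1609.04494.

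\bibitem{W} V.-M.~Wheeler. Non-parametric radially symmetric mean curvature flow with a free boundary. \emph{Math. Z.}, 276:281--298, 2014.

\end{thebibliography}

\end{document}
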